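# A direct proof of the logarithmic distribution of small eigenvalues of Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski proved that the exponentially small eigenvalues of a Toeplitz operator with a bounded nonnegative symbol are distributed according to the initial speed of a Mabuchi geodesic. We give a short proof, in full generality, from textbook facts. We count the eigenvalues below $e^{-k\tau}$ directly. The upper bound is a Borel–Cantelli argument, and the lower bound is one application of Hörmander's estimate. The method also gives the exact exponential rate of the smallest eigenvalue, without the regularity assumptions previously required.

## 1. Introduction

### Setting

Let $X$ be a connected complex projective manifold of dimension $n$. Let $(L,h)$ be a holomorphic line bundle with a smooth metric of positive curvature $\omega=2\pi c_1(L,h)$. Put
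$$\mu=\frac{\omega^n}{\int_X\omega^n},\qquad H_k=H^0(X,L^k),\qquad N_k=\dim H_k,\qquad \|s\|^2=\int_X|s|^2\,d\mu ,$$
where $|s|$ is the pointwise norm given by $h^k$.

Fix $f\in L^\infty(X)$ with $f\ge0$, such that $E=\{f>0\}$ has positive measure. The Toeplitz operator $T_k(f)$ is the self-adjoint operator on $H_k$ with
$$\langle T_k(f)s,s\rangle=\int_X f|s|^2\,d\mu .$$
It is positive definite. Let $s_1,\dots,s_{N_k}$ be an orthonormal basis of eigenvectors, and write the eigenvalues as $\lambda_j=e^{-ka_j}$. We suppress the dependence on $k$.

Let $\mathrm{PSH}$ be the set of $\omega$-plurisubharmonic ($\omega$-psh) functions on $X$, with the convention $\omega+i\partial\bar\partial\psi\ge0$. The *Lebesgue envelope* of $E$, introduced by Guedj–Lu–Zeriahi [GLZ], is
$$u=\sup\{\psi\in \mathrm{PSH}:\ \psi\le 0\text{ a.e. on }E\}.\tag{1}$$

A *subgeodesic* is a family $(w_t)_{0<t<1}$ such that $(x,\zeta)\mapsto w_{\operatorname{Re}\zeta}(x)$ is $\omega$-psh on $X\times\{0<\operatorname{Re}\zeta<1\}$. The *Mabuchi geodesic* from $0$ to $u$ is
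$$u_t=\sup\Big\{w_t:\ w\text{ is a subgeodesic},\ \limsup_{t\to0}w_t\le0,\ \limsup_{t\to1}w_t\le u\Big\}.\tag{2}$$
This is Berndtsson's envelope description, also used in [F1, §8]. The initial speed of the geodesic is
$$v=\lim_{t\downarrow0}u_t/t .$$
In the notation of [F1], $E$ agrees with $NZ$ up to a null set, $he^{-u}=h^L_{\mathrm{Leb},NZ}$, and $v=-\phi(h^L,NZ)$. The main theorem of that paper is the following.

**Theorem A** (Finski [F1, Theorem 1.3]). *For every continuous $g:\mathbb R\to\mathbb R$,*
$$\lim_{k\to\infty}\frac1{N_k}\sum_{j=1}^{N_k} g\Big(\frac{\log\lambda_j}{k}\Big)=\int_X g(-v)\,d\mu .$$

### Previous work

The analogous theorem for the $L^2$-norms of two smooth positive metrics is due to Berndtsson [Bn]. For Theorem A itself, the only proof I know is Finski's. It combines:

- an extension of the Bernstein–Markov theory of Berman–Boucksom–Witt Nyström [BBW];
- the quantization of the distances $d_p$ for nonsmooth potentials, by Darvas–Lu–Rubinstein [DLR];
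- the theorem that transfer operators between $L^2$-norms are asymptotically Toeplitz, and the spectral theory of such operators [F2];
- regularization of $u$, together with convergence theorems for distances and geodesics by Darvas [Da1] and Darvas–Lu [DL];
- several matrix inequalities.

Later related work treats Szegő-type theorems for Bernstein–Markov measures [F3], quantization on big line bundles by reduction to the ample case [F4], and Bergman measures of nonsmooth weights [BD].

### What is new

The main contribution is the proof of Theorem A in §3, which uses none of the results above. It involves no Monge–Ampère operator, no distance between metrics or norms, no Bernstein–Markov inequality and no Toeplitz calculus. It needs neither regularity nor smooth approximation of $u$ or of the geodesic. Its only inputs are the classical facts listed in §2.

The same lemmas give the other two principal theorems of [F1], the first in a stronger form.

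**Theorem B.** *Let $A_k=-\frac1k\log T_k(f)$.*

*(a) We have $-\frac1k\log\lambda_{\min}(T_k(f))\to\max_X u$.*

*(b) The operators $A_k$ are uniformly bounded, and $\frac1{N_k}\operatorname{Tr}|A_k-T_k(v)|^p\to0$ for every $p\in[1,\infty)$.*

*(c) If $u$ is continuous, then $v$ is continuous and $A_k-T_k(v)\to0$ in operator norm.*

Parts (b) and (c) are [F1, Theorem 2.2]. Drewitz–Liu–Marinescu [DLM] proved that $\lambda_{\min}\ge e^{-Ck}$. Finski [F1, Theorem 1.1] proved (a) assuming that $u$ is continuous and that $f>0$ a.e. on its essential support. We remove both assumptions.

### Ideas taken from elsewhere

Lemma 1 is the Legendre duality between geodesics and envelopes, due to Ross–Witt Nyström [RW], Darvas–Rubinstein [DR] and Darvas [Da2]. We include its short proof. The concentration of partial Bergman densities on contact sets goes back, for regular weights, to Berman [Be]; see [Hi, F2] for spectral measures of filtrations. The Borel–Cantelli argument in Lemma 2 is modelled on a classical one for orthogonal polynomials [ST].

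The step that replaces regularity theory is the pair of Lemmas 3 and 4. There we cut off eigensections at distance $k^{-1/2}$ from a contact set, which may be an arbitrarily rough compact set.

## 2. Classical tools

Throughout, $k$ is large and $C$ denotes constants independent of $k$. A star denotes upper semicontinuous (usc) regularization.

**(T1) Basic facts on psh functions** ([De1, §I.4–5], [GZ, Ch. 8]).

- We have $\int_X(\sup_X\psi-\psi)\,d\mu\le C$ uniformly for $\psi\in\mathrm{PSH}$.
- If a family of $\omega$-psh functions $\psi_\alpha$ is uniformly bounded above, then $(\sup\psi_\alpha)^*$ is $\omega$-psh and equals $\sup\psi_\alpha$ a.e. It is unchanged on passing to a suitable countable subfamily (Choquet's lemma).
- A decreasing limit of $\omega$-psh functions is $\omega$-psh or identically $-\infty$.
- A subgeodesic is convex in $t$.

**(T2) Kiselman's minimum principle** [De1, Theorem I.7.5]. If $(w_t)$ is a bounded subgeodesic, then $\inf_{0<t<1}w_t\in\mathrm{PSH}$.

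**(T3) Leading term of the Bergman density** (Tian, Bouche; see [MM, Theorem 4.1.1]). We have $N_k\le Ck^n$, and $B_k=\sum_j|s_j|^2$ satisfies $B_k/N_k\to1$ uniformly on $X$.

**(T4) Hörmander's estimate** ([De2, Corollary 5.3], applied to $L^k\otimes K_X^{-1}$). Write $\|\xi\|_\psi^2=\int_X|\xi|^2e^{-k\psi}d\mu$. For every $\delta>0$ there are $C$ and $k_0$ with the following property. Suppose that $k\ge k_0$, that $\psi\in\mathrm{PSH}$ satisfies $\omega+i\partial\bar\partial\psi\ge\delta\omega$, and that $\xi$ is a smooth section of $L^k$ with $\|\bar\partial\xi\|_\psi<\infty$. Then some $\sigma\in H_k$ satisfies
$$\|\xi-\sigma\|_\psi^2\le \frac Ck\,\|\bar\partial\xi\|_\psi^2 .$$

**(T5) Exponential integrability** [Hö, Theorem 4.4.5]. If $w$ is psh on the unit ball of $\mathbb C^n$, with $w<1$ and $w(0)=0$, then $\int_{|z|<1/2}e^{-w}\le C_n$.

## 3. Proof of Theorem A

For $\tau\in\mathbb R$ put
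$$b_{k,\tau}=\sum_{a_j\ge\tau}|s_j|^2 .$$
Then $0\le b_{k,\tau}\le B_k$ and $\int_X b_{k,\tau}\,d\mu=\#\{j:a_j\ge\tau\}$. We will show that $b_{k,\tau}/N_k$ tends in $L^1$ to $0$ on $\{v<\tau\}$ and to $1$ on $\{v>\tau\}$.

### 3.1. The level sets of the speed

We first record the basic properties of $u$ and $v$. By (T1), each competitor $\psi$ in (1) satisfies $\mu(E)\sup_X\psi\le C$. So $u$ is bounded, and clearly $u\ge0$. Passing to a countable subfamily shows that $u^*\le0$ a.e. on $E$, so $u^*$ is a competitor. Hence $u\in\mathrm{PSH}$, and $u=0$ a.e. on $E$.

By convexity, each competitor in (2) satisfies $w_t\le tu$. Since $tu(x)$ is usc in $(x,t)$, the regularized supremum obeys the same bound, and is therefore a competitor. Thus $(u_t)$ is a subgeodesic and $0\le u_t\le tu$. By convexity again,
$$v=\inf_{0<t<1}u_t/t .$$
In particular $v$ is usc and $0\le v\le u$.

**Lemma 1.** *For $\tau\in\mathbb R$, the function $\psi_\tau=\inf_{0<t<1}(u_t-t\tau)$ is bounded and is the largest element of*
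$$P_\tau=\{\psi\in\mathrm{PSH}:\ \psi\le0\text{ on }X,\ \ \psi\le-\tau\text{ a.e. on }E\}.$$
*Moreover, $\{\psi_\tau=0\}=\{v\ge\tau\}$.*

*Proof.* From $0\le u_t\le tu$ we get $-|\tau|\le\psi_\tau\le\min(0,u-\tau)$. Together with (T2), this gives $\psi_\tau\in P_\tau$.

If $\psi\in P_\tau$, then $\psi+\tau\le u$ by (1). So $\psi+t\tau$ is a competitor in (2), and hence $\psi\le\psi_\tau$.

Finally, $\psi_\tau(x)=0$ means that $u_t(x)\ge t\tau$ for all $t$, that is, $v(x)\ge\tau$. ∎

### 3.2. The upper bound

**Lemma 2.** *We have $b_{k,\tau}\to0$ uniformly on every compact set $Q\subset\{v<\tau\}$.*

*Proof.* The function $\varphi_k=\frac1k\log b_{k,\tau}$ is $\omega$-psh or identically $-\infty$. By (T3), $\varphi_k\le\frac1k\log(Ck^n)$. Also
$$\int_X f\,b_{k,\tau}\,d\mu=\sum_{a_j\ge\tau}\lambda_j\le Ck^ne^{-k\tau}.$$
Therefore $\sum_k k^{-n-2}e^{k\tau}f\,b_{k,\tau}$ is integrable, hence finite a.e. It follows that $\limsup_k\varphi_k\le-\tau$ a.e. on $E$.

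The functions $\Phi_m=(\sup_{k\ge m}\varphi_k)^*$ decrease to a function $\Phi\le0$. By (T1), $\Phi=\limsup_k\varphi_k$ a.e., and either $\Phi\in P_\tau$ or $\Phi\equiv-\infty$. In both cases Lemma 1 gives $\Phi\le\psi_\tau<0$ on $Q$.

So the compact sets $Q\cap\{\Phi_m\ge0\}$ decrease to the empty set, and one of them is empty. For that $m$, upper semicontinuity gives $c>0$ with $\Phi_m\le-c$ on $Q$. Then $b_{k,\tau}\le e^{-ck}$ on $Q$ for all $k\ge m$. ∎

### 3.3. The lower bound

We must show that the remaining eigensections, those with $a_j<\tau$, have little total mass on $\{v>\tau\}$.

**Lemma 3.** *Let $\tau<\tau'$. There are $C,\eta>0$ such that, for all large $k$, all smooth $\chi:X\to[0,1]$ and all unit vectors $s\in\operatorname{span}\{s_j:a_j<\tau\}$,*
$$\Big(\int_X\chi|s|^2d\mu\Big)^2\le C\int_X\Big(e^{-\eta k}\chi^2+\frac{|d\chi|^2}{k}\Big)|s|^2e^{-k\psi_{\tau'}}\,d\mu .$$

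*Proof.* Choose $\theta\in(0,1)$ with $\eta:=\theta\tau'-\tau>0$, and put $\psi=\theta\psi_{\tau'}$. Then $\psi_{\tau'}\le\psi\le0$ and $\omega+i\partial\bar\partial\psi\ge(1-\theta)\omega$.

Let $\sigma$ be the orthogonal projection of $\chi s$ onto $H_k$ for the norm $\|\cdot\|_\psi$. Using the unweighted inner product, write
$$\int_X\chi|s|^2d\mu=\langle\chi s-\sigma,s\rangle+\langle\sigma,s\rangle .$$
For the first term, (T4) gives
$$|\langle\chi s-\sigma,s\rangle|^2\le\|\chi s-\sigma\|_\psi^2\le\frac Ck\|s\,\bar\partial\chi\|_\psi^2 .$$
For the second term, put $T=T_k(f)$. The hypothesis on $s$ gives $\|T^{-1/2}s\|^2\le e^{k\tau}$. Since $\psi\le-\theta\tau'$ a.e. on $E$, we have $f\le\|f\|_\infty e^{-k\theta\tau'}e^{-k\psi}$ a.e. on $X$. Therefore
$$|\langle\sigma,s\rangle|^2\le\|T^{-1/2}s\|^2\,\|T^{1/2}\sigma\|^2\le e^{k\tau}\int_Xf|\sigma|^2d\mu\le Ce^{-\eta k}\|\sigma\|_\psi^2\le Ce^{-\eta k}\|\chi s\|_\psi^2 .$$
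Combine the two bounds and use $e^{-k\psi}\le e^{-k\psi_{\tau'}}$. ∎

**Lemma 4.** *Let $\psi\in\mathrm{PSH}$ with $\psi\le0$. Let $F\subset\{\psi=0\}$ be a compact set contained in a coordinate chart. Then there are $c>0$ and smooth functions $\chi_k:X\to[0,1]$, equal to $1$ within distance $ck^{-1/2}$ of $F$, such that*
$$\int_X\chi_k^2\,e^{-k\psi}d\mu\le C,\qquad \frac1k\int_X|d\chi_k|^2e^{-k\psi}d\mu\to0 .$$

*Proof.* Scale the coordinates so that $\omega\le i\partial\bar\partial|z|^2$ near $F$. Put $r=1/(6\sqrt k)$, and let $F_r$ be the open Euclidean $r$-neighbourhood of $F$.

For large $k$ and every $x\in F$, the function
$$z\mapsto 2k\big(\psi(x+4rz)+|4rz|^2\big)$$
is psh on the unit ball, vanishes at $0$, and is at most $32kr^2<1$. By (T5), $\int_{B(x,2r)}e^{-2k\psi}d\mu\le Cr^{2n}$, uniformly in $x\in F$.

A maximal $r$-separated subset of $F$ has at most $Cr^{-2n}$ points, and the balls of radius $2r$ about these points cover $F_r$. Hence
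$$\int_{F_r}e^{-2k\psi}d\mu\le C.\tag{3}$$

Mollify the indicator function of $F_{3r/4}$ at scale $r/8$. This gives $\chi_k$ supported in $F_r$, equal to $1$ on $F_{r/2}$, and with $|d\chi_k|^2\le Ck$. The first bound follows from (3). For the second, Cauchy–Schwarz and (3) give
$$\frac1k\int_X|d\chi_k|^2e^{-k\psi}d\mu\le C\int_{F_r\setminus F}e^{-k\psi}d\mu\le C\,\mu(F_r\setminus F)^{1/2}.$$
The right side tends to $0$ because $F$ is closed. ∎

### 3.4. Conclusion

Fix $\tau<\tau'$. The compact set $\{v\ge\tau'\}=\{\psi_{\tau'}=0\}$ is a finite union of compact sets $F$, each contained in a chart. For such an $F$, take $\chi_k$ from Lemma 4 with $\psi=\psi_{\tau'}$. By Cauchy–Schwarz and Lemma 3,
$$
\begin{aligned}
\Big(\frac1{N_k}\int_F(B_k-b_{k,\tau})\,d\mu\Big)^2
&\le\frac1{N_k}\sum_{a_j<\tau}\Big(\int_X\chi_k|s_j|^2d\mu\Big)^2\\
&\le C\int_X\Big(e^{-\eta k}\chi_k^2+\frac{|d\chi_k|^2}{k}\Big)\frac{B_k}{N_k}\,e^{-k\psi_{\tau'}}d\mu .
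\end{aligned}
$$
The last expression tends to $0$ by (T3) and Lemma 4. Since $B_k/N_k\to1$, we get $b_{k,\tau}/N_k\to1$ in $L^1$ on $\{v\ge\tau'\}$.

The functions $b_{k,\tau}/N_k$ are uniformly bounded. Letting $\tau'\downarrow\tau$, we get the same convergence on $\{v>\tau\}$. On $\{v<\tau\}$ they tend to $0$ in $L^1$, by Lemma 2 and dominated convergence. Hence
$$\frac{b_{k,\tau}}{N_k}\longrightarrow\mathbf 1_{\{v\ge\tau\}}\quad\text{in }L^1(\mu)\tag{4}$$
whenever $\mu\{v=\tau\}=0$, which holds for all but countably many $\tau$. Integrating over $X$ gives, for these $\tau$,
$$\frac{\#\{j:a_j\ge\tau\}}{N_k}\longrightarrow\mu\{v\ge\tau\}.$$
So the probability measures $\frac1{N_k}\sum_j\delta_{a_j}$ converge weakly to $v_*\mu$.

It remains to check that their supports stay bounded. Clearly $a_j\ge-\frac1k\log\|f\|_\infty$. If $\tau>\max_X v$, Lemma 2 with $Q=X$ shows that the integer $\#\{j:a_j\ge\tau\}$ tends to $0$, so it vanishes for large $k$. Thus
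$$\limsup_{k\to\infty}\ \max_j a_j\le\max_Xv\le\max_Xu .\tag{5}$$
We may therefore test the weak convergence against the continuous function $a\mapsto g(-a)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Nothing in this section is needed for Theorem A. Fix $R$ such that $[-R,R]$ contains all the $a_j$ and all values of $v$.

### (a) The smallest eigenvalue

Let $x$ be a point where the usc function $u$ attains its maximum $M$. By (5), it suffices to show that $\liminf_k\max_ja_j\ge M$.

Fix $\theta\in(0,1)$ and put $\psi=\theta(u-M)$. Take $\chi_k$ from Lemma 4 with $F=\{x\}$. Choose $G\le0$, smooth off $x$ and equal to $n\log|z-x|^2$ near $x$. Then $i\partial\bar\partial G\ge-C\omega$, so for large $k$ the weight $\psi+G/k$ satisfies the hypothesis of (T4) with $\delta=(1-\theta)/2$.

Every $\sigma\in H_k$ satisfies $|\sigma|^2\le B_k\|\sigma\|^2$, and there is a unit vector $s\in H_k$ with $|s(x)|^2=B_k(x)$. We have $|s|^2\le Ck^n$ everywhere, and $e^{-G}\le Ck^n$ on the support of $d\chi_k$. So (T4) and Lemma 4 give $\sigma\in H_k$ with
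$$\int_X|\chi_ks-\sigma|^2e^{-k\psi-G}d\mu\le Ck^{2n}.$$
Since $e^{-G}$ is not integrable at $x$, this forces $\sigma(x)=s(x)$, and so $\|\sigma\|\ge1$. The same estimate and Lemma 4 give $\|\sigma\|_\psi^2\le Ck^{2n}$. As $\psi=-\theta M$ a.e. on $E$,
$$\lambda_{\min}(T_k(f))\le\int_Xf|\sigma|^2d\mu\le Ck^{2n}e^{-k\theta M}.$$
Let $k\to\infty$ and then $\theta\to1$. ∎

**Example.** By (a), $\lambda_{\min}$ decays exponentially if and only if $u\not\equiv0$. This can happen for a smooth symbol with full support.

Take a dense sequence $(x_i)$ in $X$. Choose nonpositive $\rho_i\in\mathrm{PSH}$ with $\rho_i(x_i)=-\infty$ and $\int|\rho_i|\,d\mu\le1$; small multiples of functions like $G$ will do. Let $\rho$ be $\sum_{i\ge1}2^{-i}\rho_i$ plus the constant that makes $\max_X\rho=1$. Then $\rho\in\mathrm{PSH}$, and $\{\rho<0\}$ is open and dense. Choose a smooth $f\ge0$ that is positive exactly on this set. Its essential support is $X$, but $u\ge\rho$, so $\lambda_{\min}\le e^{-k+o(k)}$.

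Finski [F1, Corollary 1.4], answering a question from [DLM], showed that exponential decay is equivalent to $\operatorname{ess\,supp}f\ne X$, provided that $f>0$ a.e. on its essential support. The example shows that this proviso cannot be dropped.

### (b) Schatten norms

The vector $(A_k-T_k(v))s_j$ is the orthogonal projection of $(a_j-v)s_j$ onto $H_k$. Also $|a_j-v|=\int_{-R}^R|\mathbf 1_{\{a_j\ge\tau\}}-\mathbf 1_{\{v\ge\tau\}}|\,d\tau$. Hence
$$
\begin{aligned}
\frac1{N_k}\operatorname{Tr}|A_k-T_k(v)|^2
&\le\frac{2R}{N_k}\sum_j\int_X|a_j-v|\,|s_j|^2d\mu\\
&=2R\int_{-R}^R\int_X\frac{\big|b_{k,\tau}-\mathbf 1_{\{v\ge\tau\}}B_k\big|}{N_k}\,d\mu\,d\tau .
\end{aligned}
$$
This tends to $0$ by (4), (T3) and dominated convergence. Both $A_k$ and $T_k(v)$ have operator norm at most $R$, so the case $p=2$ implies the result for every finite $p$. ∎

### (c) Operator norm

Assume that $u$ is continuous. Here we use one more standard fact: every element of $\mathrm{PSH}$ is a decreasing limit of smooth elements (Demailly; see [BK]).

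*Continuity of $\psi_\tau$.* Take smooth $\rho_m\in\mathrm{PSH}$ decreasing to $\psi_\tau$. By Dini's theorem, $\rho_m\le\min(0,u-\tau)+\varepsilon_m$ with $\varepsilon_m\to0$. Then $\rho_m-\varepsilon_m\in P_\tau$, so $\psi_\tau\le\rho_m\le\psi_\tau+\varepsilon_m$. Thus $\psi_\tau$ is continuous.

*Continuity of $v$.* Fix $x\in X$ and $\theta\in(0,1)$. Put $\tau=v(x)$ and $\psi=\theta\psi_\tau$, so that $\psi(x)=0$. Take coordinates $\{|z|<3\}$ centred at $x$, and $c>0$ with $2c\,i\partial\bar\partial|z|^2\le(1-\theta)\omega$ on $\{|z|\le2\}$. For small $y$, the function
$$q_y(z)=\psi(z-y)-c|z-y|^2$$
is $\omega$-psh on $\{|z|<2\}$. As $y\to0$ it tends uniformly to $\psi-c|z|^2$, so $q_y<\psi$ near $\{|z|=1\}$ for small $y$.

Therefore $\max(\psi,q_y)$ on the unit ball, extended by $\psi$ outside, lies in $P_{\theta\tau-\varepsilon(y)}$, where $\varepsilon(y)\to0$ as $y\to0$. This function vanishes at $y$, so Lemma 1 gives $v(y)\ge\theta v(x)-\varepsilon(y)$. Letting $y\to0$ and then $\theta\to1$ shows that $v$ is lower semicontinuous. It is also usc, hence continuous.

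*Convergence.* Fix $\varepsilon>0$. For $m\in\mathbb Z$ put
$$V_m=\operatorname{span}\{s_j:m\varepsilon\le a_j<(m+1)\varepsilon\},\qquad X_m=\{(m-1)\varepsilon<v<(m+2)\varepsilon\}.$$
Only $m$ in a fixed finite set can have $V_m\ne0$. We claim that $\int_{X\setminus X_m}|s|^2d\mu\to0$, uniformly over unit vectors $s\in V_m$.

- On the compact set $\{v\le(m-1)\varepsilon\}$, use $|s|^2\le b_{k,m\varepsilon}$ and Lemma 2.
- On the compact set $\{v\ge(m+2)\varepsilon\}$, use Lemma 3 with $\tau=(m+1)\varepsilon$ and $\tau'=(m+\frac32)\varepsilon$. Take a fixed $\chi$ equal to $1$ on this set and supported in the open set $\{v>\tau'\}$. There $\psi_{\tau'}=0$, so the right side in Lemma 3 is $O(1/k)$.

Now write a unit vector of $H_k$ as $s=\sum_me_m$ with $e_m\in V_m$, and put $s'=\sum_mm\varepsilon\,e_m$. Then $\|A_ks-s'\|\le\varepsilon$. Each point of $X$ lies in at most three of the sets $X_m$, and $|v-m\varepsilon|\le2\varepsilon$ on $X_m$. So, by the claim,
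$$\|T_k(v)s-s'\|\le\Big\|\sum_m(v-m\varepsilon)e_m\Big\|\le\Big\|\sum_m\mathbf 1_{X_m}(v-m\varepsilon)e_m\Big\|+o(1)\le2\sqrt3\,\varepsilon+o(1),$$
uniformly in $s$. Hence $\limsup_k\|A_k-T_k(v)\|\le5\varepsilon$ for every $\varepsilon>0$. ∎

## References

[Be] R. Berman, *Bergman kernels and equilibrium measures for line bundles over projective manifolds*, Amer. J. Math. 131 (2009).

[BBW] R. Berman, S. Boucksom, D. Witt Nyström, *Fekete points and convergence towards equilibrium measures on complex manifolds*, Acta Math. 207 (2011).

[Bn] B. Berndtsson, *Probability measures related to geodesics in the space of Kähler metrics*, arXiv:0907.1806.

[BD] Z. Błocki, T. Darvas, *Sharp $C^{1,\bar1}$ estimates in Kähler quantization and non-pluripolar Radon measures*, arXiv:2602.03111.

[BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).

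[Da1] T. Darvas, *The Mabuchi geometry of finite energy classes*, Adv. Math. 285 (2015).

[Da2] T. Darvas, *The Mabuchi completion of the space of Kähler potentials*, Amer. J. Math. 139 (2017).

[DL] T. Darvas, C. H. Lu, *Geodesic stability, the space of rays and uniform convexity in Mabuchi geometry*, Geom. Topol. 24 (2020).

[DLR] T. Darvas, C. H. Lu, Y. A. Rubinstein, *Quantization in geometric pluripotential theory*, Comm. Pure Appl. Math. 73 (2020).

[DR] T. Darvas, Y. A. Rubinstein, *Kiselman's principle, the Dirichlet problem for the Monge–Ampère equation, and rooftop obstacle problems*, J. Math. Soc. Japan 68 (2016).

[De1] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[De2] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[DLM] A. Drewitz, B. Liu, G. Marinescu, *Toeplitz operators and zeros of square-integrable random holomorphic sections*, arXiv:2404.15983.

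[F1] S. Finski, *Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry*, arXiv:2502.01554.

[F2] S. Finski, *Toeplitz operators, submultiplicative filtrations and weighted Bergman kernels*, arXiv:2411.05566.

[F3] S. Finski, *On the localization of the Bergman kernel and applications to Toeplitz theory*, arXiv:2508.03416.

[F4] S. Finski, *Geometric quantization on big line bundles*, arXiv:2512.10466.

[GLZ] V. Guedj, C. H. Lu, A. Zeriahi, *Plurisubharmonic envelopes and supersolutions*, J. Differential Geom. 113 (2019).

[GZ] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, European Mathematical Society, 2017.

[Hi] T. Hisamoto, *On the limit of spectral measures associated to a test configuration of a polarized Kähler manifold*, J. Reine Angew. Math. 713 (2016).

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

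[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.

[RW] J. Ross, D. Witt Nyström, *Analytic test configurations and geodesic rays*, J. Symplectic Geom. 12 (2014).

[ST] H. Stahl, V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.
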